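\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\MSO}{MSO}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\pop}{pop}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cf}{\mathrel{\#}}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}

\title[1-Safe Petri Nets with Decidable MSO Theory]{1-Safe Petri Nets with Decidable MSO Theory:\\ Characterization and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

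\begin{document}

\begin{abstract}
Thiagarajan conjectured that the unfolding $\cE_N$ of a finite 1-safe Petri net $N$ has a decidable monadic second-order (MSO) theory exactly when it is grid-free. Chalopin and Chepoi (2018) refuted this conjecture. They characterized decidability for the graph of the domain of $\cE_N$ and for unfoldings with a ``hair'' attached to every configuration, and they left the general case open.

We settle the general case: $\MSO(\cE_N)$ is decidable if and only if the Hasse diagram of the causal order of $\cE_N$ has finite treewidth. We then show that no algorithmic criterion exists. The set of nets with decidable MSO theory is $\Sigma^0_1$-complete, and the hardness already holds for grid-free nets whose domains are 2-dimensional and hyperbolic.

We also answer two further questions of Chalopin and Chepoi. Their two counterexamples have undecidable theories even without hairs. Finite haired treewidth, which they proposed as a replacement for grid-freeness, implies decidability, although it is not necessary for it.
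\end{abstract}

\maketitle

\section{Introduction}

The behavior of a finite 1-safe Petri net, or \emph{net system}, $N$ is described by its unfolding $\cE_N$, an event structure introduced by Nielsen, Plotkin, and Winskel~\cite{NPW}. The unfolding records which occurrences of transitions cause, exclude, or are concurrent with which others. For a sequential system it is a regular forest, and Rabin's theorem~\cite{Rab} decides its MSO theory. With concurrency, the unfolding may encode a grid, and then its theory is undecidable. Thiagarajan~\cite{TY} conjectured that such grids are the only obstruction. Chalopin and Chepoi~\cite{CC} found other obstructions, of a hyperbolic nature, and asked where the boundary of decidability lies.

In this paper we locate that boundary, and we prove that no algorithm can tell on which side of it a given net system lies. The first result comes from describing the unfolding up to isomorphism by a single MSO sentence. The second comes from simulating two stacks inside a hyperbolic event structure, in such a way that every error of the simulation cuts the structure into pieces of bounded width.

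\section{On the Decidability Problem}

\subsection{Earlier Work}

Following Thiagarajan and Yang~\cite{TY}, $\MSO(\cE_N)$ denotes the MSO theory of the set of events of $\cE_N$ with its causal order and its labels. They proved that this theory is undecidable unless $N$ is grid-free. On the positive side, Madhusudan~\cite{Mad} obtained decidability when set quantifiers range over conflict-free sets. Madhusudan, Thiagarajan, and Yang~\cite{MTY} obtained it for connectedly communicating processes.

The closest work to ours is~\cite{CC}. There it is proved that the graph $G(\cE_N)$ of the domain has a decidable MSO theory iff it has finite treewidth, and iff it is context-free \cite[Theorem~9.1]{CC}. The same condition characterizes decidability for the \emph{hairing} of $\cE_N$, which has one new maximal event on top of each configuration. For $\cE_N$ itself the condition is sufficient but not necessary. The counterexamples of~\cite{CC} are the hairings of two unfoldings $\cE_Z$ and $\cE_{BDR}$, the second taken from~\cite{BDR}. Both have hyperbolic domains of infinite treewidth. The following three questions are asked in~\cite{CC} (Question~2.3, Section~10, and Section~11).

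\begin{question}\label{q1}
For which net systems $N$ is $\MSO(\cE_N)$ decidable?
\end{question}

\begin{question}\label{q2}
Are $\MSO(\cE_Z)$ and $\MSO(\cE_{BDR})$ decidable?
\end{question}

\begin{question}\label{q3}
Is $\MSO(\cE_N)$ decidable whenever $G(\cE_N)$ has finite haired treewidth?
\end{question}

Grid-freeness can be expressed in terms of loops in the finite marking graph~\cite{TY}. One would like a corrected conjecture to be equally concrete, which raises a fourth question.

\begin{question}\label{q4}
Is there an algorithm which, given $N$, tells whether $\MSO(\cE_N)$ is decidable?
\end{question}

\subsection{The Answers}

Theorem~\ref{th:main} answers Question~\ref{q1} for all net systems. The relevant graph is the Hasse diagram of the events rather than that of the configurations. For hyperbolic domains the two graphs give the same criterion (Corollary~\ref{cor:hyp}), so the answer to Question~\ref{q2} is negative. Theorem~\ref{th:hair} answers Question~\ref{q3} positively, and Theorem~\ref{th:undec} answers Question~\ref{q4} negatively.

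Several ideas come from earlier work. The principle that an MSO-axiomatizable graph of finite width has a decidable theory is due to Courcelle~\cite{Cou89,Cou90}. Coding configurations by events is what the hairs do in~\cite{CC}; we use nearby events instead. The pair of independent loops in Lemma~\ref{lem:pump} is the pattern used for grids in~\cite{TY}. Reducing from Turing machine mortality, with one step of the machine per row of a hyperbolic tiling, is the method of Kari~\cite{Kari} for the domino problem in the hyperbolic plane. Treewidth depends on undirected connectivity, so we need rows that are deterministic in both directions. For this reason we replace Kari's arithmetic tiles by reversible transducers.

\section{Event Structures and Net Systems}

\subsection{Event Structures and their Graphs}

An \emph{event structure} $\cE=(E,\le,\#)$ consists of a partial order in which every set $\dn e=\{e':e'\le e\}$ is finite, and a symmetric irreflexive \emph{conflict} relation such that $e\cf f\le f'$ implies $e\cf f'$. Incomparable events that are not in conflict are \emph{concurrent}, written $e\parallel f$. We write $e\lessdot f$ when $f$ covers $e$. A conflict $e\cf f$ is \emph{minimal}, written $e\mathrel{\#_\mu}f$, if no $e'<e$ is in conflict with $f$ and no $f'<f$ is in conflict with $e$.

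A \emph{configuration} is a finite, downward closed, conflict-free set of events. The \emph{domain} is the set of configurations ordered by inclusion. The configurations $\dn e$ are called \emph{prime}. An event $e\notin c$ is \emph{enabled} at $c$ if $c\cup\{e\}$ is a configuration. The \emph{future} of $c$ is the restriction of $\cE$ to the events that are outside $c$ and not in conflict with any event of $c$. We use the following undirected graphs.
\begin{itemize}
\item The \emph{causal graph} $H(\cE)$ has vertex set $E$ and an edge for each pair $e\lessdot f$.
\item $G(\cE)$ has the configurations as vertices, and an edge between $c$ and $c\cup\{e\}$ whenever $e$ is enabled at $c$. We call $e$ the \emph{event of} this edge. The distance between two configurations is the size of their symmetric difference.
\item $G_r(\cE)$ is the subgraph of $G(\cE)$ induced by the configurations at distance at most $r$ from a prime configuration.
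\item The \emph{core} $G^\circ(\cE)$ is the subgraph of $G(\cE)$ induced by the configurations contained in a prime configuration.
\end{itemize}

The \emph{dimension} of the domain is the largest number of pairwise concurrent events. An \emph{$n$-biclique} is a pair of $n$-element sets $A,B$ of events with $a\parallel b$ for all $a\in A$, $b\in B$. By a theorem of Hagen~\cite{Hag} (see \cite[Section~9]{CC}), if $G(\cE)$ has bounded degree, then it is Gromov hyperbolic iff for some $n$ there is no $n$-biclique. The grids of~\cite{TY} contain two infinite, mutually concurrent chains. Hence an event structure without $n$-bicliques is grid-free, and this is all we need to know about grid-freeness.

\subsection{Traces and Unfoldings}

Let $\Sigma$ be a finite alphabet with a symmetric irreflexive \emph{independence} relation $I$. Pairs outside $I$ are \emph{dependent}. A \emph{trace} is a class of words modulo exchanges of adjacent independent letters, and $\sqsubseteq$ is the prefix order on traces. A nonempty word, or its trace, is \emph{prime} if every position except the last is followed, not necessarily immediately, by a dependent letter. A map $\lambda:E\to\Sigma$ is a \emph{trace labeling} if
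\begin{enumerate}[(L1)]
\item $e\mathrel{\#_\mu}f$ implies $\lambda(e)\ne\lambda(f)$;
\item if $e\lessdot f$ or $e\mathrel{\#_\mu}f$, then $\lambda(e)$ and $\lambda(f)$ are dependent;
\item if $e\parallel f$, then $\lambda(e)$ and $\lambda(f)$ are independent.
\end{enumerate}
Under a trace labeling, events with equal labels are comparable or in conflict. The maximal events of a configuration have distinct labels, and so do the events enabled at it. An \emph{enumeration} of a configuration is a linear extension of $\le$ on it. The enumerations of a configuration spell exactly the words of one trace.

A \emph{net system} $N=(S,\Sigma,F,m_0)$ has finite sets $S$ of places and $\Sigma$ of transitions, and an initial marking $m_0\subseteq S$. The flow relation $F$ gives each transition $a$ a preset $\pre a\subseteq S$ and a postset $\post a\subseteq S$. The transition $a$ is \emph{enabled} at $m\subseteq S$ if $\pre a\subseteq m$ and $(\post a\setminus\pre a)\cap m=\varnothing$. Firing it leads to $(m\setminus\pre a)\cup\post a$. We say that $a$ \emph{touches} the places of $\pre a\cup\post a$. Distinct transitions are independent if they touch no common place.

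The events of the \emph{unfolding} $\cE_N$ are the prime traces of firing sequences from $m_0$. They are ordered by $\sqsubseteq$ and labeled by their last letters. Two events are in conflict if they are not prefixes of a common firing trace. The labeling is a trace labeling, and the configurations of $\cE_N$ correspond to the firing traces~\cite{Thi,TY}. We identify the two. The theory $\MSO(\cE_N)$ is that of $(E,\le,(R_a)_{a\in\Sigma})$, where $R_a=\lambda^{-1}(a)$. Conflict is definable in it: $e\cf f$ iff there are incomparable $e'\le e$ and $f'\le f$ with dependent labels.

To construct net systems we use the following form of Zielonka's theorem~\cite{Zie}.

\begin{theorem}[\cite{SEM}; see also {\cite[Section~3]{DM}}]\label{th:ziel}
Let $L\subseteq\Sigma^*$ be a nonempty regular language that is closed under prefixes and under exchanges of adjacent independent letters. Suppose that $wa,wb\in L$ and $(a,b)\in I$ imply $wab\in L$. Then, for any distribution of $\Sigma$ over processes that induces $I$, one can construct a deterministic asynchronous automaton for $L$ in which all states are accepting.
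\end{theorem}

\begin{corollary}\label{cor:net}
From a finite automaton for such a language $L$ one can construct a net system whose domain is isomorphic to the set of traces of $L$ ordered by $\sqsubseteq$.
\end{corollary}

\begin{proof}
Use one process for each set $\{a,b\}$ of dependent letters, allowing $a=b$, and let each letter involve the processes that contain it. Create a place for each local state, marked when the process is in that state. Create a transition for each local move. In addition, give each process a marked place that all its moves consume and reproduce. Two transitions are then independent iff their letters are. By determinism, firing sequences correspond bijectively to words of $L$, and this bijection respects prefixes and exchanges.
\end{proof}

\subsection{Some Results on Treewidth and MSO Logic}

A countable graph has finite treewidth iff its square grid minors have bounded size~\cite{RS,KT}. The $k\times k$ grid has treewidth $k$ for $k\ge2$. In $\MSO_2$ one may quantify over sets of edges as well as sets of vertices.

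\begin{theorem}[\cite{See}]\label{th:seese}
A countable graph with a decidable $\MSO_2$ theory has finite treewidth.
\end{theorem}

\begin{theorem}[\cite{Cou89}]\label{th:cou}
Given $k$ and an MSO sentence about directed graphs with finitely many vertex labels, one can decide whether the sentence has a countable model of treewidth at most $k$.
\end{theorem}

We recall why this is uniform in $k$. A countable tree decomposition can be made binary by replacing each node by a ray of copies of its bag. The graph is then coded by a labeling of the binary tree. Each node carries a labeled graph on a subset of $\{0,\dots,k\}$, together with the set of indices that it shares with its parent. A set of vertices is coded by $k+1$ sets of nodes. Sentences therefore translate effectively into sentences about codes, and Rabin's theorem applies.

\section{The MSO Theory of Net Systems}

\subsection{The Results}

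In this section and the next, $N$ is a net system, and we write $H,G,G_r,G^\circ$ for the graphs of $\cE_N$. We assume that $\cE_N$ has at least one event, since otherwise everything is trivial.

\begin{theorem}\label{th:main}
For a net system $N$, the following conditions are equivalent:
\begin{enumerate}
\item $\MSO(\cE_N)$ is decidable;
\item for every $r$, the graph $G_r$ has finite treewidth;
\item the core $G^\circ$ has finite treewidth;
\item the causal graph $H$ has finite treewidth.
\end{enumerate}
Moreover, there is a single algorithm which, given $N$ and a sentence $\varphi$, halts iff these conditions hold, and in that case tells whether $\cE_N\models\varphi$.
\end{theorem}

\begin{corollary}\label{cor:hyp}
If $G$ is hyperbolic, then $\MSO(\cE_N)$ is decidable iff $G$ has finite treewidth. In particular, $\MSO(\cE_N)$ is undecidable for every net system that unfolds to $\cE_Z$ or to $\cE_{BDR}$.
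\end{corollary}

\subsection{Thin Configurations}

A configuration is \emph{$n$-thin} if it contains no $n$-biclique. We show that thin configurations are close to prime ones, and that a prime configuration which is not thin can be pumped.

\begin{lemma}\label{lem:thin}
Every nonempty $n$-thin configuration $c$ contains an event $e$ with $|c\setminus\dn e|\le|\Sigma|n$.
\end{lemma}

\begin{proof}
Choose a maximal event $e$ of $c$ with $|\dn e|$ as large as possible. Let $e'$ be another maximal event. The sets $\dn e\setminus\dn e'$ and $\dn e'\setminus\dn e$ are mutually concurrent, and the first is at least as large as the second. Hence $|\dn e'\setminus\dn e|<n$. There are at most $|\Sigma|$ maximal events.
\end{proof}

\begin{lemma}\label{lem:pump}
Suppose that some prime configuration is not $2^{|S|}$-thin. Then there are words $\rho,\sigma,\sigma',\tau$ with the following properties:
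\begin{enumerate}
\item $\sigma$ and $\sigma'$ are nonempty, and each letter of $\sigma$ is independent of each letter of $\sigma'$;
\item for all $i,j\ge1$, the word $\rho\sigma^i\sigma'^j\tau$ is a prime firing sequence, and so defines an event $z_{ij}$;
\item $\tau$ contains a letter that occurs in neither $\sigma$ nor $\sigma'$;
\item the events $z_{ij}$ are pairwise in conflict.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A,B\subseteq\dn z$ be a $2^{|S|}$-biclique, and let $\dn A,\dn B$ be the downward closures. The sets $\dn A\setminus\dn B\supseteq A$ and $\dn B\setminus\dn A\supseteq B$ are mutually concurrent. Enumerate $\dn A\cap\dn B$, then these two sets, and then the rest of $\dn z$. This gives a word $\rho_0\alpha\beta\tau_0$, where $\tau_0$ ends with the label of $z$. The words $\alpha,\beta$ have length at least $2^{|S|}$, and their letters are mutually independent.

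Some marking is repeated while $\alpha$ is fired after $\rho_0$. Write $\alpha=\alpha_1\sigma\alpha_2$, where $\sigma$ is the nonempty factor between the two occurrences. Write $\beta=\beta_1\sigma'\beta_2$ in the same way. Put $\rho=\rho_0\alpha_1\beta_1$ and $\tau=\alpha_2\beta_2\tau_0$. Then $\rho\sigma\sigma'\tau$ is an enumeration of $\dn z$. Since $\alpha$ and $\beta$ touch disjoint sets of places, both $\sigma$ and $\sigma'$ are loops at the marking reached by $\rho$. Repeating a factor of a prime word keeps it prime. This proves (1) and (2).

The suffix $\sigma\sigma'\tau$ is prime, so its letters form a connected subgraph of the dependence relation. A path in this subgraph from the letters of $\sigma$ to those of $\sigma'$ yields a dependent pair $a,b$, where $a$ occurs in $\sigma$ and $b$ occurs in neither $\sigma$ nor $\sigma'$. Thus $b$ occurs in $\tau$, which proves (3).

The events $z_{ij}$ are distinct and have the same label. So for (4) it suffices to rule out $z_{ij}<z_{i'j'}$. Counting letters gives $i\le i'$ and $j\le j'$, and by symmetry we may assume $i<i'$. Cancellation gives $\tau\sqsubseteq\sigma^{i'-i}\sigma'^{j'-j}\tau$. Erase all letters other than $a$ and $b$, and let $v$ be what remains of $\tau$. Since $a$ and $b$ are dependent, the word $v$ is a prefix of $a^sv$ for some $s>0$. This is impossible, because $v$ contains $b$.
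\end{proof}

In the situation of Lemma~\ref{lem:pump}, consider the configurations $\rho\sigma\sigma'uu'$, where $u$ and $u'$ are finite prefixes of $\sigma\sigma\cdots$ and $\sigma'\sigma'\cdots$. They form an infinite square grid $Q$, isometrically embedded in $G$. We denote its vertex $\rho\sigma^i\sigma'^j$ by $q_{ij}$.

\subsection{An Axiomatization of the Unfolding}

\begin{proposition}\label{prop:axiom}
From $N$ one can compute an MSO sentence $\Phi_N$ whose only model, up to isomorphism, is $(E,\lessdot,(R_a)_{a\in\Sigma})$.
\end{proposition}

\begin{proof}
Consider a structure $(V,\to,(R_a)_{a\in\Sigma})$. Let $\le$ be the reflexive transitive closure of $\to$, which is MSO-definable. The sentence $\Phi_N$ is the conjunction of three axioms.
\begin{enumerate}[(A1)]
\item The sets $R_a$ partition $V$, and so define a labeling $\lambda$. The relation $\le$ is a well-founded partial order with covering relation $\to$. If $x\to y$, then $\lambda(x)$ and $\lambda(y)$ are dependent. Distinct $\to$-predecessors of a vertex have distinct labels.
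\end{enumerate}
By K\"onig's lemma, every set $\dn x$ is then finite. Call $C\subseteq V$ \emph{consistent} if it is finite and downward closed, and any two of its elements with dependent labels are comparable. This is definable, because finiteness can be replaced by the condition that $C$ is a union of at most $|\Sigma|$ sets $\dn x$.

On a consistent set $C$, covering pairs have dependent labels and elements with dependent labels are comparable. Hence the linear extensions of $C$ spell the words of a single trace $t(C)$. The prefixes of $t(C)$ are the traces of the downward closed subsets of $C$.

The elements of $C$ whose labels touch a given place $s$ form a chain. Define a marking $m(C)$ as follows. If this chain is empty, then $s\in m(C)$ iff $s\in m_0$. Otherwise, $s\in m(C)$ iff $s\in\post{\lambda(x)}$, where $x$ is the last element of the chain. For each $s$ this is a definable property of $C$. If $t(C)$ is a firing trace, then $m(C)$ is the marking that it reaches.
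\begin{enumerate}[(A1)]
\setcounter{enumi}{1}
\item For every $x$, the set $\dn x$ is consistent, and $\lambda(x)$ is enabled at $m(\dn x\setminus\{x\})$.
\item If $C$ is consistent and $a$ is enabled at $m(C)$, then there is exactly one $x\in R_a\setminus C$ such that $C\cup\{x\}$ is consistent.
\end{enumerate}
In $\cE_N$ the consistent sets are the configurations, by (L2) and (L3). So $\cE_N$ satisfies the axioms.

Now take any model, and let $C$ be consistent. Whether $\lambda(x)$ is enabled depends only on the places that it touches. In a linear extension of $C$, the elements before $x$ that touch these places all lie in $\dn x\setminus\{x\}$. So (A2) shows, by induction along the linear extension, that $t(C)$ is a firing trace.

Conversely, we show by induction on length that every firing trace equals $t(C)$ for exactly one consistent set $C$. Existence follows from (A3). For uniqueness, suppose that $t(C)=t(C')$ contains the word $wa$. Remove from $C$ and $C'$ their maximal elements $x$ and $x'$ labeled $a$. Both remaining sets have the trace of $w$, so they coincide. Then $x=x'$ by (A3).

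Thus $t$ is an order isomorphism from the consistent sets to the firing traces. The trace $t(C)$ is prime iff $C$ has a unique maximal element. Therefore $x\mapsto t(\dn x)$ is a label-preserving order isomorphism onto $\cE_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:hyp}}

\subsubsection*{(1)$\Rightarrow$(2)}
Let $w$ be a word over $\Sigma\cup\Sigma^{-1}$ and let $e$ be an event. Start from $\dn e$ and read $w$. A letter $a$ adds the enabled event labeled $a$, and a letter $a^{-1}$ removes the maximal event labeled $a$. Denote the result, if it exists, by $c(e,w)$. For fixed $w$, the relation $X=c(e,w)$ is MSO-definable in $\cE_N$.

The vertices of $G_r$ are the configurations $c(e,w)$ with $|w|\le r$. A tuple $(X_w)_{|w|\le r}$ of sets of events codes the set of vertices $\{c(e,w):|w|\le r,\ e\in X_w\}$, and every set of vertices has a code. An edge is determined by its smaller end and the label of its event. So a set of edges is coded by $|\Sigma|$ sets of vertices. Represent individual vertices by set variables ranging over configurations, and individual edges by pairs of such variables. Membership and incidence are then definable. This translates $\MSO_2(G_r)$ effectively into $\MSO(\cE_N)$, and Theorem~\ref{th:seese} applies.

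\subsubsection*{(2)$\Rightarrow$(3)}
Suppose that some prime configuration is not $2^{|S|}$-thin. Every vertex of the grid $Q$ is within distance $r=|\sigma|+|\sigma'|+|\tau|$ of some $\dn z_{ij}$. So $Q\subseteq G_r$, contrary to (2). Hence all vertices of $G^\circ$ are $2^{|S|}$-thin. By Lemma~\ref{lem:thin}, $G^\circ\subseteq G_r$ for $r=|\Sigma|2^{|S|}$.

\subsubsection*{(3)$\Rightarrow$(4)}
For an event $e$, let $V_e$ be the set of vertices of $G^\circ$ in which $e$ is a maximal event. This set is connected: from any $c\in V_e$ we reach $\dn e$ by repeatedly removing a maximal event other than $e$. If $e'\lessdot e$, then $\dn e\in V_e$ is adjacent to $\dn e\setminus\{e\}\in V_{e'}$.

Take a tree decomposition of $G^\circ$, and replace each configuration in each bag by its maximal events. The bags containing $e$ are those that met $V_e$, so they form a subtree. The two ends of each edge of $H$ share a bag. We obtain a tree decomposition of $H$ whose bags are at most $|\Sigma|$ times larger.

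\subsubsection*{(4)$\Rightarrow$(1)}
Given $N$ and $\varphi$, use Theorem~\ref{th:cou} to test, for $k=0,1,2,\dots$, whether $\Phi_N$ has a countable model of treewidth at most $k$. By Proposition~\ref{prop:axiom}, such a $k$ is found iff $H$ has finite treewidth. In that case, rewrite $\le$ in $\varphi$ as the reflexive transitive closure of $\to$. Then $\cE_N\models\varphi$ iff $\Phi_N\wedge\varphi$ has a countable model of treewidth at most $k$, which is again decidable. This also proves the last assertion of the theorem. \qed

\medskip
For Corollary~\ref{cor:hyp}, suppose that $G$ is hyperbolic. Then all configurations are $n$-thin for some $n$, so $G=G_{|\Sigma|n}$ by Lemma~\ref{lem:thin}. Condition (2) now says that $G$ has finite treewidth. The graphs $G(\cE_Z)$ and $G(\cE_{BDR})$ are hyperbolic and have infinite treewidth \cite[Section~10]{CC}. \qed

\section{Haired Treewidth}

\subsection{The Results}

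A \emph{haired $p\times p$ grid minor} of $G$ consists of disjoint connected \emph{branch sets} $B_{ij}$, adjacent as the vertices of the $p\times p$ grid, together with edges $u_{ij}v_{ij}$ called \emph{hairs}. We require that $u_{ij}\in B_{ij}$, that the vertices $v_{ij}$ are distinct and lie in no branch set, and that the events of the hairs are pairwise in conflict. The \emph{haired treewidth} of $G$ is the supremum of the possible values of $p$ \cite[Section~11]{CC}.

\begin{theorem}\label{th:hair}
If $G(\cE_N)$ has finite haired treewidth, then $\MSO(\cE_N)$ is decidable.
\end{theorem}

\begin{example}
The converse fails. Take two marked places $s,s'$ and three transitions $a,b,d$ with $\pre a=\post a=\pre b=\{s\}$, $\post b=\varnothing$, and $\pre d=\post d=\{s'\}$. The causal graph is a forest, so the theory is decidable. For $0\le i,j<p$, let $B_{ij}=\{a^kd^j:ip\le k<(i+1)p\}$. Attach to $B_{ij}$ the hair from $a^{ip+j}d^j$ to $a^{ip+j}bd^j$. The events $a^{ip+j}b$ are pairwise in conflict, so the haired treewidth is infinite.
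\end{example}

\subsection{Proof of Theorem~\ref{th:hair}}

Suppose that $\MSO(\cE_N)$ is undecidable, and fix $p$. We construct a haired $p\times p$ grid minor. Put $n=2^{|S|}$.

First assume that some prime configuration is not $n$-thin, and apply Lemma~\ref{lem:pump}. Fix $M>2|\tau|$ and let $i,j$ range over $\{M,2M,\dots,pM\}$. Let $R_{ij}$ be the rectangle of $Q$ with least vertex $q_{ij}$ and with $M|\sigma|\times M|\sigma'|$ vertices. These rectangles are disjoint and adjacent as in a grid. Let $P_{ij}$ be the path from $q_{ij}$ that spells $\tau$. The paths $P_{ij}$ are pairwise disjoint, and $P_{ij}$ meets $Q$ only in $R_{ij}$. The last vertex of $P_{ij}$ lies outside $Q$ by Lemma~\ref{lem:pump}(3), and the event of its last edge is $z_{ij}$. Use this edge as a hair, and add the rest of $P_{ij}$ to $R_{ij}$. By Lemma~\ref{lem:pump}(4) we are done.

Now assume that all prime configurations, and hence all vertices of $G^\circ$, are $n$-thin.

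\begin{claim}\label{cl:rich}
For every $t$ there is $b$ with the following property. In every finite connected subgraph $W$ of $G^\circ$ of treewidth at least $2b$, the events of the edges include $t$ pairwise conflicting events with a common label.
\end{claim}

\begin{proof}
Put $D=|\Sigma|n$ and $b=(D+1)|\Sigma|^{D+2}t$. Let $X$ be the set of events of the edges of $W$, and suppose that $X$ contains no $t$ such events. Then for each $a\in\Sigma$, the set $X\cap R_a$ has fewer than $t$ maximal elements. Since $W$ is connected, its vertices agree outside $X$. So they are all contained in a set $U$ that is a union of at most $|\Sigma|t$ configurations, namely one vertex of $W$ and the prime configurations of these maximal elements.

In a configuration, the events with a given label form a chain. Hence for each $s$, at most $|\Sigma|^2t$ events $e\in U$ satisfy $|\dn e|=s$. By Lemma~\ref{lem:thin}, a vertex of $W$ of size $s\ge1$ is obtained from some $\dn e$, with $e\in U$ and $s-D\le|\dn e|\le s$, by firing a word of length $s-|\dn e|$. So $W$ has at most $b$ vertices of each size. Edges join vertices of consecutive sizes, and thus $W$ has treewidth less than $2b$.
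\end{proof}

Take $t=p^2$ and let $b$ be given by the claim. By Theorem~\ref{th:main}, $G^\circ$ has arbitrarily large grid minors, and we may take their branch sets finite. Divide such a grid into $R\times R$ square blocks of side $2b+1$. The first row and first column of block $(i,j)$ give a connected set $B_{ij}$ in $G^\circ$. The rest of the block gives a connected subgraph $W_{ij}$ of treewidth at least $2b$, adjacent to $B_{ij}$. The sets $B_{ij}$ form an $R\times R$ grid minor that avoids all the $W_{ij}$.

By Claim~\ref{cl:rich}, the edges of $W_{ij}$ provide a set $A_{ij}$ of $t$ pairwise conflicting events with a common label $a_{ij}$. If $R$ is large, the bipartite Ramsey theorem gives $p$ rows and $p$ columns on whose intersections $a_{ij}$ is constant. Merge consecutive rows and consecutive columns of the sets $B_{ij}$. This yields a $p\times p$ grid minor in which each branch set is adjacent to its own selected subgraph $W_{ij}$.

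Next we pick pairwise conflicting representatives of the $t$ selected sets $A_{ij}$. Take a maximal event $e$ in their union, and let it represent one set that contains it. Each other set has at most one event in $\dn e$; delete that event. All remaining events have the same label as $e$ and are incomparable with it, so they are in conflict with $e$. Continue with the remaining $t-1$ sets, each of which has at least $t-1$ events.

Finally, in each selected $W_{ij}$ take an edge whose event is the representative of $A_{ij}$. Take a shortest path in $W_{ij}$ from a neighbor of $B_{ij}$ to an end of this edge, and add it to the branch set. The other end is not on the path, so the edge is a hair. \qed

\section{Undecidability of the Criterion}

\subsection{The Results}

A Turing machine is \emph{mortal} if it halts from every state and on every bi-infinite tape content. Hooper~\cite{Hoo} proved that the halting problem many-one reduces to mortality (see also~\cite{KO}).

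\begin{theorem}\label{th:undec}
From a Turing machine $T$ one can construct a net system $N_T$ whose unfolding $\cE_T$ has the following properties:
\begin{enumerate}
\item $\cE_T$ is grid-free, and its domain is hyperbolic and has dimension at most $2$;
\item if $T$ is mortal, then $G(\cE_T)$ has finite treewidth;
\item if $T$ is not mortal, then $H(\cE_T)$ has infinite treewidth.
\end{enumerate}
Consequently, the set of net systems with decidable MSO theory is $\Sigma^0_1$-complete.
\end{theorem}

\begin{corollary}\label{cor:undec}
It is undecidable whether the domain of a given net system has finite treewidth, whether it is context-free, and whether it has finite haired treewidth. No computable function of $N$ bounds the treewidth of $H(\cE_N)$ whenever this treewidth is finite.
\end{corollary}

We first construct a fixed event structure $\cE_0$, shaped like a sector of the hyperbolic plane. The events of $\cE_T$ will be events of $\cE_0$ with a colored past, where the colors describe a computation of $T$.

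\subsection{An Event Structure of Intervals}

The events of $\cE_0$ are the pairs of integers $e=(n,k)$ with $n\ge0$ and $|k|\le(3^n-1)/2$. We call $n$ the \emph{level} of $e$. The events form a ternary tree with root $(0,0)$: for $d\in\{-1,0,1\}$, the event $(n+1,3k+d)$ has \emph{parent} $(n,k)$ and \emph{digit} $d$. The words ancestor, descendant, and sibling refer to this tree, and each event is its own ancestor and descendant. The \emph{neighbors} of $e$ are $e^\pm=(n,k\pm1)$, when they exist. Put
\[
x_e=k3^{-n},\qquad \delta_e=3^{-n-1},\qquad J_e=(x_e-2\delta_e,\;x_e+2\delta_e)\subseteq\mathbb R.
\]
Define $e\le f$ iff $J_f\subseteq J_e$, and $e\cf f$ iff $J_e\cap J_f=\varnothing$. This is an event structure, and $e<f$ implies that $e$ has a smaller level than $f$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item Distinct events of the same level are concurrent if they are neighbors, and in conflict otherwise.
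\item Let $e$ have a smaller level than $f$. Then $e\parallel f$ iff $x_f$ is an endpoint of $J_e$, and $e<f$ iff $x_f\in J_e$. If the levels differ by one, then $e<f$ iff $e$ is the parent of $f$.
\item Each event $f$ is concurrent with at most one event $u(f)$ of smaller level. No three events are pairwise concurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
At level $n$, the centers are $3^{-n}$ apart and the radius is $\frac23 3^{-n}$. This gives (1).

Let $e=(n,k)$ and let $f$ have level $n'>n$. The endpoints $(3k\pm2)3^{-n-1}$ of $J_e$ lie in $3^{-n'}\ZZ$, and the closure of $J_f$ meets $3^{-n'}\ZZ$ only in $x_f$. This gives (2).

An endpoint of $J_e$ determines $n$ through its denominator, and then it determines $k$. So $u(f)$ is unique. Among three pairwise concurrent events, let $f$ have the largest level $n'$. The other two are among $f^-,f^+,u(f)$. But $f^-\cf f^+$. Also $u(f)$ is not concurrent with $f^\pm$, since the endpoints of $J_{u(f)}$ are at least $4\cdot3^{-n'}$ apart.
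\end{proof}

\begin{lemma}\label{lem:tw0}
The graph $H(\cE_0)$ has infinite treewidth.
\end{lemma}

\begin{proof}
Each event covers its parent. By Lemma~\ref{lem:geom}(2), for any neighbors $(n,k)$ and $(n,k+1)$ there is a path
\[
(n,k)\lessdot(n+1,3k+1)\lessdot(n+2,9k+4)\gtrdot(n,k+1).
\]
So any three consecutive levels induce a connected subgraph. Given $p$, choose $p$ events at some level $n$, and let $Y_1,\dots,Y_p$ be disjoint rays of the tree starting at them. Let $X_1,\dots,X_p$ be disjoint blocks of three consecutive levels beyond $n$. The sets $X_i\cup Y_j$ are connected and pairwise intersect. Hence every tree decomposition has a bag meeting all of them. This bag meets every $X_i$ or every $Y_j$, so it has at least $p$ elements.
\end{proof}

Label $e=(n,k)$ by $\lambda(e)=(n\bmod4,\;k\bmod48)$. Consider the ring homomorphism $\ZZ[1/3]\to\ZZ/16\ZZ$. Below, congruences and parities refer to this homomorphism. Since $3^4\equiv1$, the residues of $x_e$ and $\delta_e$ depend only on the \emph{reduced label} $(n\bmod4,\;k\bmod16)$. Also $\delta_e$ is odd, and $x_e$ has the parity of $k$. Declare $\lambda(e)$ and $\lambda(f)$ independent if
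\begin{enumerate}[(i)]
\item $x_f-x_e\equiv\pm2\delta_e$ or $x_f-x_e\equiv\pm2\delta_f$; or
\item $\delta_e\equiv\delta_f$ and $x_f-x_e\equiv\pm3\delta_e$.
\end{enumerate}
This defines a symmetric irreflexive relation $I_0$ on the set $\Sigma_0$ of labels. It depends only on reduced labels.

\begin{lemma}\label{lem:label}
The map $\lambda$ is a trace labeling of $\cE_0$. Moreover, if $e\parallel f$ and $\lambda(f)=\lambda(e)+(0,1)$, then $f=e^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geom}, concurrent events satisfy (i) if their levels differ, and (ii) otherwise. This proves (L3). When their levels differ, $x_f-x_e$ is even, and the last assertion follows.

Now let $e\lessdot f$ or $e\mathrel{\#_\mu}f$, where the level of $e$ is at most that of $f$. We show that the labels are distinct and that (i) and (ii) both fail. Note that (i) requires $x_f-x_e\equiv2\pmod4$. Let $g$ be the parent of $f$ and $d$ its digit, so that $x_f=x_g+d\delta_g$ and $\delta_g=3\delta_f$. If $e$ has a smaller level than $f$, then $e=g$ or $e\parallel g$, by the covering property or by the minimality of the conflict. There are four cases.

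\emph{Case 1: $e=g$.} The difference $x_f-x_e=d\delta_e$ is zero or odd, so (i) fails. The levels differ by one, so the labels are distinct and $\delta_e\not\equiv\delta_f$. Thus (ii) fails.

\emph{Case 2: $e$ is a neighbor of $g$.} As in Case 1, the labels are distinct and (ii) fails. The difference $x_f-x_e$ is $\pm2\delta_e$, $\pm3\delta_e$, or $\pm4\delta_e$. The first value would give $e\parallel f$. For the other two, (i) fails.

\emph{Case 3: $e=u(g)$.} Here $x_g=x_e\pm2\delta_e$, and $d\ne0$ because $e$ and $f$ are not concurrent. So $x_f-x_e=\pm2\delta_e\pm3\delta_f$ is odd. Thus the labels are distinct and (i) fails. If $\delta_e\equiv\delta_f$, then $x_f-x_e$ is congruent to $\pm\delta_e$ or $\pm5\delta_e$. Neither is congruent to $\pm3\delta_e$, so (ii) fails.

\emph{Case 4: $e$ and $f$ have the same level.} Then $e\mathrel{\#_\mu}f$, so their parents are equal or are neighbors. Suppose that the parents are $(n,k)$ and $(n,k+1)$. By minimality, each of $e,f$ is concurrent with the parent of the other. This forces $\{e,f\}=\{(n+1,3k+1),(n+1,3k+2)\}$, a concurrent pair. So $e$ and $f$ are siblings with digits $-1$ and $1$. Then $\delta_e=\delta_f$ and $x_f-x_e=\pm6\delta_e$. This is congruent to none of $0$, $\pm2\delta_e$, $\pm3\delta_e$.
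\end{proof}

\begin{lemma}\label{lem:reg}
The language $L_0\subseteq\Sigma_0^*$ spelled by the enumerations of configurations of $\cE_0$ is regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:label}, a word of $L_0$ determines its configuration. The possible continuations of the word depend only on the labeled future of that configuration. So it suffices to show that there are finitely many labeled futures up to isomorphism.

Let $c\ne\varnothing$ be a configuration, and let $f\in c$ have the largest level. By Lemma~\ref{lem:geom}, $c=\dn f\cup\dn f'$ for some $f'\in\{f,f^-,f^+,u(f)\}$. Let $U$ consist of $u(f)$ and the descendants of $f^-$, $f$, and $f^+$, as far as these events exist. An event that is neither below $f$ nor in conflict with $f$ lies in $U$. Hence the future of $c$ consists of the events of $U$ that are neither below nor in conflict with either of $f,f'$.

Record the following finite data: the label of $f$; which of $f^-,f^+,u(f)$ exist; which event is $f'$; the label of $u(f)$; and whether $x_f$ is the left or the right endpoint of $J_{u(f)}$. Suppose that $c$ and $\hat c$ have the same data, with $f=(n,k)$ and $\hat f=(\hat n,\hat k)$. The map
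\[
(n+j,\;3^jk+i)\mapsto(\hat n+j,\;3^j\hat k+i),\qquad u(f)\mapsto u(\hat f)
\]
is a label-preserving bijection $U\to\hat U$. On the descendants it is induced by an increasing affine map of $\mathbb R$, so it preserves $\le$ and $\#$ there. The intervals of these descendants lie within distance $5\delta_f$ of $x_f$, and in that range $J_{u(f)}$ coincides with a half-line ending at $x_f$. So the relations with $u(f)$ are preserved too, and the two futures are isomorphic.
\end{proof}

\subsection{Stacks and Reversible Transducers}

Let $A$ be the tape alphabet of $T$. An \emph{instruction} is $\push_j(a)$ or $\pop_j(a)$, with $j\in\{1,2\}$ and $a\in A$. A sequence of instructions is \emph{$j$-balanced} if its pushes and pops on stack $j$ form a well-bracketed word when the symbols are ignored. A \emph{fault} is a factor $\push_j(a)\,w\,\pop_j(b)$ with $w$ $j$-balanced and $a\ne b$.

Represent the tape to the left of the head by stack~1, and the rest of the tape by stack~2. The \emph{control graph} of $T$ is a finite directed graph whose arcs carry instructions. Its vertices include the states of $T$. A move from state $q$ to state $q'$ that reads $a$ and writes $b$ contributes paths from $q$ to $q'$ through new vertices:
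\begin{itemize}
\item for a right move, the path $\pop_2(a)\push_1(b)$;
\item for a left move, the paths $\pop_2(a)\push_2(b)\pop_1(a')\push_2(a')$ for all $a'\in A$.
\end{itemize}
An infinite run of $T$ gives an infinite walk without faults. Conversely, take an infinite walk without faults, which we may assume starts at a state of $T$. Its unmatched pops specify initial stack contents from which it is a run. By K\"onig's lemma,
\begin{equation}\label{eq:mortal}
T\text{ is mortal}\iff\text{for some $r$, every walk of length $r$ contains a fault.}
\end{equation}

We now detect faults with transducers. Let $Z$ consist of a letter $\rangle$ and of letters $\langle_a$ and $\circ_a$ for $a\in A$. Let $\square\notin Z$ be a blank. Define morphisms $h_a$ by
\[
h_a(y)=\langle_a\,y\,\rangle\quad(y\in Z),\qquad h_a(\square)=\circ_a\circ_a\circ_a.
\]
The \emph{decoder} $D_a$ has states $0,1,2$ and the following transitions, written input/output:
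\[
0\xrightarrow{\circ_a/\square}0,\qquad
0\xrightarrow{\langle_a/\square}1,\qquad
1\xrightarrow{y/y}2\ \ (y\in Z),\qquad
2\xrightarrow{\rangle/\square}0,\qquad
s\xrightarrow{\square/\square}s\ \ (s=0,1,2).
\]
The decoder is \emph{reversible}: a transition is determined by its input letter together with either its source or its target. Runs may begin and end in any state.

\begin{lemma}\label{lem:sync}
The decoder $D_b$ has a run on $h_a(y)$ iff $a=b$. This run begins and ends in state $0$, and its output equals $y$ up to blanks.
\end{lemma}

\begin{proof}
The word $h_a(y)$ does not begin with $\rangle$, so no run begins in state $2$. A run from state $1$ would need $\rangle$ as its second letter, and would then read its third letter in state $0$. So it would have to read $\langle_a\,\rangle\,\rangle$, whose last letter cannot be read in state $0$. From state $0$, the first letter forces $a=b$, and the run is as stated.
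\end{proof}

Let $Y=(Z\cup\{\square\})^2$, so that a word over $Y$ has two \emph{tracks}. To each instruction $\iota$ on stack $j$ we associate a reversible transducer $T_\iota$. Each of its transitions reads one letter of $Y$ and writes three.
\begin{itemize}
\item If $\iota=\push_j(a)$, then $T_\iota$ has the single state $0$ and applies $h_a$ to track $j$.
\item If $\iota=\pop_j(a)$, then $T_\iota$ runs $D_a$ on track $j$ and writes each output letter $y$ as $y\square\square$.
\end{itemize}
In both cases, each letter $y$ of the other track is rewritten as $y\square\square$. A \emph{diagram} for a sequence $\iota_1\iota_2\cdots$ is a sequence of nonempty words $w_0,w_1,\dots$ over $Y$ in which $w_i$ is the output of a run of $T_{\iota_i}$ on $w_{i-1}$.

\begin{lemma}\label{lem:diagram}
A sequence of instructions that has a diagram contains no fault. An infinite sequence without faults has a diagram with $w_0=(\square,\square)$.
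\end{lemma}

\begin{proof}
Fix $j$. In a diagram, let $\bar w_i$ be track $j$ of $w_i$ with the blanks erased. We show by induction on $l-i$ that if $\iota_{i+1}\cdots\iota_l$ is $j$-balanced, then it contains no fault on stack $j$ and $\bar w_l=\bar w_i$.

Instructions on the other stack do not change $\bar w$, and the statement passes to concatenations. It remains to treat the case where $\iota_{i+1}=\push_j(a)$ and $\iota_l=\pop_j(b)$ enclose a $j$-balanced sequence. By induction, $\bar w_{l-1}=\bar w_{i+1}$. This word is the image under $h_a$ of track $j$ of $w_i$, so it is a nonempty product of words $h_a(y)$. Blanks do not change the state of $D_b$. Lemma~\ref{lem:sync} therefore gives $a=b$ and $\bar w_l=\bar w_i$. This proves the first assertion.

For the second, construct the words $w_i$ in turn, starting every run in state $0$. Only an instruction $\iota_l=\pop_j(a)$ could block. If it matches an earlier push, then that push is $\push_j(a)$. As above, $\bar w_{l-1}$ is then a product of words $h_a(y)$, and the run exists. If it is unmatched, then $\iota_1\cdots\iota_{l-1}$ consists of $j$-balanced blocks separated by unmatched pops. By induction on the number of these pops, track $j$ of $w_{l-1}$ is blank. So the run exists, and it leaves the track blank.
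\end{proof}

\subsection{The Net System $N_T$}

A \emph{color} is an arc of the control graph together with a transition of $T_\iota$, where $\iota$ is the instruction on the arc. The root of $\cE_0$ always receives a special color $\bot$, which no other event receives. Let $\Theta$ be the finite set of all colors, including $\bot$. A colored event with digit $-1$, $0$, or $1$ \emph{displays} the first, second, or third output letter of its transition. The root displays $(\square,\square)$. A coloring of a set of events is \emph{valid} if the following conditions hold whenever both events concerned are in the set.
\begin{enumerate}[(V1)]
\item If $g$ is the parent of $f$, then the transition of $f$ reads the letter displayed by $g$. Unless $g$ is the root, the arc of $f$ starts where the arc of $g$ ends.
\item If $f$ and $f^+$ are siblings, then they have the same color. Otherwise they have the same arc, and the transition of $f^+$ starts in the state where the transition of $f$ ends.
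\end{enumerate}
Consider a valid coloring of an event and its next $r$ generations of descendants. Read generation by generation, the displayed letters form a diagram for a walk of length $r$ in the control graph. Conversely, a diagram with $w_0=(\square,\square)$ for an infinite walk gives a valid coloring of all of $\cE_0$.

\begin{lemma}\label{lem:NT}
From $T$ one can construct a net system $N_T$ whose domain is isomorphic to the set of validly colored configurations of $\cE_0$, ordered by restriction.
\end{lemma}

\begin{proof}
Let $L_T$ be the set of words over $\Sigma_0\times\Theta$ spelled by the enumerations of validly colored configurations. Declare $(\ell,\theta)$ and $(\ell',\theta')$ independent if $(\ell,\ell')\in I_0$, with one exception. If $\ell'=\ell+(0,1)$, we also require $\theta,\theta'$ to be colors allowed by (V2) for events $f,f^+$ with these labels, and symmetrically if $\ell=\ell'+(0,1)$. This makes sense because the label of $f$ determines its digit, and hence whether $f$ and $f^+$ are siblings.

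By Lemma~\ref{lem:label} and (V2), two consecutive letters of a word of $L_T$ are independent iff their events are concurrent. So $L_T$ is closed under exchanges, and its traces are exactly the validly colored configurations. It is also closed under prefixes.

Suppose that $w\alpha,w\beta\in L_T$, where $\alpha$ and $\beta$ are independent. The two new events are enabled at the same configuration and have $I_0$-independent labels, so they are concurrent. If they are neighbors, then independence guarantees (V2) for them. All other instances of (V1) and (V2) already occur in $w\alpha$ or in $w\beta$. Hence $w\alpha\beta\in L_T$.

It remains to construct an automaton for $L_T$. The projection to $\Sigma_0^*$ must belong to the fixed regular language $L_0$. For such a word, the causal order on positions is the transitive closure of the relation ``earlier, and with a dependent label''. So it is MSO-definable. By Lemma~\ref{lem:label}, the pairs $f,f^+$ are then definable too. The root is the first position.

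The label of any other event $f$ determines the reduced label of its parent $g$. Moreover, $g$ is the last position before $f$ with this reduced label. Indeed, a later such position $g'$ would have a label dependent on those of $g$ and $f$. Then $g<g'<f$, which is impossible because the levels of $g$ and $f$ differ by one. Thus validity is expressed by an MSO sentence on words, computable from $T$. B\"uchi's theorem~\cite{Buc} gives an automaton for $L_T$, and Corollary~\ref{cor:net} gives $N_T$.
\end{proof}

The events of $\cE_T$ are thus the valid colorings of the prime configurations $\dn f$ of $\cE_0$. We call such a coloring a \emph{lift} of $f$, and we give it the level of $f$. Its \emph{parent} is its restriction to the prime configuration of the parent of $f$. Lifts of $e$ and $f$ are concurrent iff $e\parallel f$ and the two colorings combine into a valid coloring of $\dn e\cup\dn f$.

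\begin{lemma}\label{lem:unique}
A lift of $f$ is concurrent with at most one lift of each of $f^-$, $f^+$, and $u(f)$.
\end{lemma}

\begin{proof}
Let $e$ be one of these three events. We show, by induction on the level, that a valid coloring of $c=\dn e\cup\dn f$ is determined by its restriction to $\dn f$. Let $g\in c$, and let $g'$ be the ancestor of $f$ at the level of $g$. By Lemma~\ref{lem:geom}(1), $g$ equals $g'$ or is a neighbor of $g'$. If it equals $g'$ or is a sibling of $g'$, then it has the color of $g'$. Otherwise, (V2) determines its arc and one end of its transition. The input letter is determined by (V1) and the induction hypothesis. Reversibility then determines the transition.
\end{proof}

\subsection{Proof of Theorem~\ref{th:undec} and Corollary~\ref{cor:undec}}

\subsubsection*{Assertion (1)}
By Lemma~\ref{lem:geom}(3), no three events of $\cE_T$ are pairwise concurrent. By Lemma~\ref{lem:unique}, each event is concurrent with at most three events of the same or smaller level. Applying this to an event of largest level shows that there is no $4$-biclique. Hence $\cE_T$ is grid-free and its domain is hyperbolic.

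\subsubsection*{Assertion (2)}
Let $T$ be mortal, and take $r$ as in~\eqref{eq:mortal}. Let $\Gamma_n$ be the graph on the events of $\cE_T$ of level $n$ in which concurrent events are adjacent.

\begin{claim}\label{cl:comp}
Every connected component of $\Gamma_n$ has fewer than $2\cdot3^r$ vertices.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:unique}, a component is a path that projects bijectively onto a set of consecutive events of level $n$ in $\cE_0$. Suppose that it has at least $2\cdot3^r$ vertices. Then it contains lifts of all level-$n$ descendants of some event $g$ of level $n-r$.

Let $g'$ be a descendant of $g$ of level at most $n$. The level-$n$ descendants of $g'$ are consecutive, and concurrent lifts agree wherever both are defined. So the lifts of these descendants in the component all give $g'$ the same color. In this way we color $g$ and its next $r$ generations, and (V1) holds.

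Let $g'$ and $g'^+$ be neighbors in this subtree. The last level-$n$ descendant of $g'$ and the first level-$n$ descendant of $g'^+$ are neighbors. Their lifts are concurrent, so (V2) holds for $g'$ and $g'^+$. The coloring is therefore valid, and it yields a diagram for a walk of length $r$. By Lemma~\ref{lem:diagram} this walk has no fault, contrary to the choice of $r$.
\end{proof}

The parents of two adjacent vertices of $\Gamma_{n+1}$ are equal or adjacent. So taking parents maps each component of $\Gamma_{n+1}$ into a component of $\Gamma_n$. This makes the components of all the graphs $\Gamma_n$ into a tree with root $\Gamma_0$.

In a nonempty configuration of $\cE_T$, the events of largest level are pairwise concurrent, so they lie in a single component. Assign the configuration to that component, and assign the empty configuration to $\Gamma_0$. A nonempty configuration has at most two maximal events. By Lemma~\ref{lem:unique}, a given event is an event of largest level in at most four configurations. By Claim~\ref{cl:comp}, at most $8\cdot3^r$ configurations are assigned to each component.

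Consider an edge between $c\ne\varnothing$ and $c\cup\{e\}$. If adding $e$ does not raise the largest level, then both ends are assigned to the same component. Otherwise the parent of $e$ is an event of largest level in $c$, and the two components are adjacent in the tree. The only edge at $\varnothing$ has both ends assigned to $\Gamma_0$. Let the bag of a component consist of the configurations assigned to it or to its parent. This is a tree decomposition of $G(\cE_T)$ with bags of size at most $16\cdot3^r$.

\subsubsection*{Assertion (3)}
If $T$ is not mortal, then its control graph has an infinite walk without faults. By Lemma~\ref{lem:diagram}, there is a valid coloring of all of $\cE_0$. Its restrictions to the sets $\dn e$ form a downward closed set of events of $\cE_T$ that is order-isomorphic to $\cE_0$. So $H(\cE_T)$ contains $H(\cE_0)$, which has infinite treewidth by Lemma~\ref{lem:tw0}.

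\subsubsection*{The consequences}
By Theorem~\ref{th:main} and assertions (2) and (3), $\MSO(\cE_T)$ is decidable iff $T$ is mortal. Hooper's theorem then gives $\Sigma^0_1$-hardness. Membership in $\Sigma^0_1$ follows from the last assertion of Theorem~\ref{th:main}. This proves Theorem~\ref{th:undec}.

If $T$ is mortal, then $G(\cE_T)$ has finite treewidth, and hence finite haired treewidth. If $T$ is not mortal, then both are infinite, by Theorems~\ref{th:main} and~\ref{th:hair}. For these domains, being context-free is equivalent to having finite treewidth \cite[Theorem~9.1]{CC}. Finally, given a computable bound $k(N)$, we could decide whether $H(\cE_N)$ has finite treewidth by applying Theorem~\ref{th:cou} to $\Phi_N$ and $k(N)$. This proves Corollary~\ref{cor:undec}. \qed

\begin{remark}
Apply Corollary~\ref{cor:net} directly to $L_0$. By Lemmas~\ref{lem:geom} and~\ref{lem:tw0} and Theorem~\ref{th:main}, the resulting net system is grid-free and has an undecidable theory. So $\cE_0$ is itself a counterexample to Thiagarajan's conjecture, with no hairs.
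\end{remark}

\section{Conclusion}

Thiagarajan's conjecture becomes true when ``grid-free'' is replaced by ``the causal graph has no arbitrarily large grid minors''. The MSO model-checking problem is then solved by one algorithm on the whole class of net systems with decidable theory. By Theorem~\ref{th:undec}, this class is not recursive. Hence every decidable sufficient condition misses some net system with a decidable theory, and it does so even among those with 2-dimensional hyperbolic domains.

The nets $N_T$ are obtained through Zielonka's theorem and are very large. It would be interesting to know for which natural restrictions on the communication architecture the treewidth criterion becomes decidable. We also leave open whether all undecidable theories $\MSO(\cE_N)$ have the same Turing degree.

\end{document}
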